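\documentclass{amsart}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bG}{\boldsymbol{\Gamma}}
\newcommand{\bD}{\boldsymbol{\Delta}}
\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\I}{{\mathrm{I}}}
\newcommand{\II}{{\mathrm{II}}}
\newcommand{\ww}{\omega^{\omega}}
\newcommand{\sm}{\setminus}
\newcommand{\tA}{\tilde{A}}

\title{A Short Proof that Shift Determinacy Implies Determinacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Crone, Fishman and Jackson that
$(\bG,E_G)$-determinacy implies $\bG$-determinacy, where $E_G$ is the shift
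equivalence relation of a countably infinite group $G$ and $\bG$ is a reasonable
pointclass. The proof uses no form of amenability, and strategies are transferred
by copying moves. We also give a short proof of their theorem on subshifts of
finite type, which applies to every continuous action of a countable group on an
uncountable Polish space.
\end{abstract}

\maketitle

\section{Introduction}

Given a pointclass $\bG$ and an equivalence relation $E$, one can ask whether the
determinacy of the $E$-invariant $\bG$ games is enough to give the determinacy of
all $\bG$ games. The classical case is Turing equivalence, where the answer is
positive for $\bS^1_1$ by work of Harrington \cite{Harrington}, and for the class
of all sets in $L(\R)$ by work of Woodin. Games in which two players share out the
coordinates of a point of a shift space have also become a tool in Borel
combinatorics, through the work of Marks \cite{Marks}.

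Crone, Fishman and Jackson \cite{CFJ} answered the question positively for the
shift action of any countably infinite group $G$, under mild closure assumptions
on $\bG$. Theirs is the only earlier proof we know of. It first finds an infinite
``weakly amenable'' subgroup of $G$. Each move of the given game is then coded as a
limit of densities, which is shown to be unaffected by shifting. Finally, moves are
recovered from an auxiliary strategy by a sequence of wellfoundedness arguments.

In this paper we prove the same theorem without any of these steps. Rather than
coding the moves in a shift-invariant way, we have the players mark the origin.
Player $\I$ is asked to write $0$ on a set $P\subseteq G$ and player $\II$ to write
$1$ on a set $Q\subseteq G$, where every nontrivial translate of $P$ meets $Q$. An
orbit then has at most one point in which both players have complied, and the given
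game can be played, uncoded, on the remaining coordinates.

From \cite{CFJ} we keep the general plan of an auxiliary game with invariant rules
and a decoding map. We also use the idea, found in \cite[\S5]{CFJ}, of saturating a
copy of the payoff set placed on pairwise inequivalent points. No result of
\cite{CFJ} is assumed.

In \S\ref{sec:shift} we state the theorem and two elementary lemmas, which are
proved in \S\ref{sec:lemmas}. The game argument is in \S\ref{sec:proof}. In
\S\ref{sec:ged}, which is not needed for the main theorem, we reprove and extend the
second theorem of \cite{CFJ}, on subshifts of finite type. Our notation for
descriptive set theory follows \cite{Kechris}.

\section{Shift Actions}\label{sec:shift}

Let $S$ be $2$ or $\omega$. In the game $A\subseteq S^\omega$, players $\I$ and $\II$
alternately choose the terms of a sequence in $S^\omega$, starting with $\I$, and $\I$
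wins when the sequence lies in $A$. A pointclass $\bG$ is a class of subsets of
Polish spaces closed under continuous preimages, and $\bG$-determinacy says that
every game in $\bG$ is determined.

A countably infinite group $G$ acts on $S^G$ by $(g\cdot x)(h)=x(g^{-1}h)$, and $E_G$
is the resulting orbit equivalence relation. An \emph{enumeration} of $G$ is a
bijection $\pi\colon\omega\to G$. It turns a set $B\subseteq S^G$ into a game, in
which move number $n$ supplies the value $x(\pi(n))$ and $\I$ wins when $x\in B$.
The next two definitions are those of \cite{CFJ}.

\begin{definition}\label{def:shift}
For a fixed $S$, \emph{$(\bG,E_G)$-determinacy} is the statement that every
$E_G$-invariant $\bG$ subset of $S^G$ gives a determined game under every
enumeration of $G$.
\end{definition}

\begin{definition}
A pointclass $\bG$ is \emph{reasonable} if $A\cup B$, $A\cap B$ and $f^{-1}(A)$ belong
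to $\bG$ whenever $A\in\bG$, the set $B$ is $\bD^0_6$, and the function $f$ is
$\bD^0_6$-measurable.
\end{definition}

\begin{theorem}[{\cite[Theorem 3]{CFJ}}]\label{main}
Let $G$ be a countably infinite group, $S$ either $2$ or $\omega$, and $\bG$ a
reasonable pointclass. Then $(\bG,E_G)$-determinacy implies $\bG$-determinacy.
\end{theorem}

The group has to be infinite here, in order to have an enumeration at all. The
algebraic content of the proof is the following.

\begin{lemma}\label{lem:part}
Every countably infinite group $G$ has a partition into three infinite sets $P$, $Q$,
$D$ such that $gP\cap Q\neq\emptyset$ for all $g\neq 1_G$.
\end{lemma}

The second lemma keeps the auxiliary game inside $\bG$. When a group acts on a space
$X$, we write $[B]$ for the union of the orbits that meet $B\subseteq X$.

\begin{lemma}\label{lem:sat}
Let a countable group $G$ act continuously on a Polish space $X$. Let $C\subseteq X$
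be a closed set meeting each orbit at most once, and let $r\colon C\to S^\omega$ be
continuous. If $\bG$ is reasonable and $A\subseteq S^\omega$ is in $\bG$, then
$[r^{-1}(A)]\in\bG$.
\end{lemma}

\section{Partitions and Saturations}\label{sec:lemmas}

The first proof is the familiar construction of an aperiodic point of $2^G$; see
\cite{GJS} for much stronger results of that kind.

\begin{proof}[Proof of Lemma~\ref{lem:part}]
List $G\sm\{1_G\}$ as $g_0,g_1,\dots$. We choose $p_n,q_n,d_n$ by recursion. If $F$ is
the finite set of elements chosen before stage $n$, take $p_n\notin F\cup g_n^{-1}F$,
put $q_n=g_np_n$, and take $d_n\notin F\cup\{p_n,q_n\}$. As $g_n\neq 1_G$, no element
is chosen twice. Let $P=\{p_n\colon n\in\omega\}$, $Q=\{q_n\colon n\in\omega\}$ and
$D=G\sm(P\cup Q)$. Then $q_n\in g_nP\cap Q$, and $D$ contains every $d_n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sat}]
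For $x\in[C]$ let $f(x)=r(y)$, where $y$ is the point of $C$ in the orbit of $x$. Let
$f$ be constant off $[C]$. For open $U\subseteq S^\omega$, the set
$f^{-1}(U)\cap[C]=\bigcup_{g\in G} g\cdot r^{-1}(U)$ is $F_\sigma$, and so is $[C]$.
Hence $f$ is $\bD^0_3$-measurable, and $[r^{-1}(A)]=[C]\cap f^{-1}(A)\in\bG$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

Assume $(\bG,E_G)$-determinacy, and let $A\subseteq S^\omega$ be in $\bG$. Take $P,Q,D$
from Lemma~\ref{lem:part}. Choose an enumeration $\pi$ of $G$ which lists $P$ at the
moves $4n$, lists $Q$ at the moves $4n+1$, and lists $D$ at the moves $4n+2$ and
$4n+3$:
\[
\begin{array}{l|cccc}
\text{move} & 4n & 4n+1 & 4n+2 & 4n+3\\ \hline
\text{player} & \I & \II & \I & \II\\
\text{coordinate in} & P & Q & D & D
\end{array}
\]
For $x\in S^G$, let $r(x)\in S^\omega$ be the sequence of moves made on $D$, that is,
\[
r(x)(2n)=x(\pi(4n+2)),\qquad r(x)(2n+1)=x(\pi(4n+3)).
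\]
The rules for the two players are the closed sets
\[
R_\I=\{x\in S^G\colon x=0\text{ on }P\},\qquad
R_\II=\{x\in S^G\colon x=1\text{ on }Q\}.
\]
They have the property that
\begin{equation}\label{key}
\text{if $x\in R_\I$ and $y\in R_\II$ lie in the same orbit, then $x=y$.}
\end{equation}
Indeed, suppose $y=g\cdot x$ with $g\neq 1_G$. There is $p\in P$ with $gp\in Q$, and
then $1=y(gp)=x(p)=0$.

Let $C=R_\I\cap R_\II$, and define the invariant set
\[
\tA=\bigl([R_\I]\sm[R_\II]\bigr)\ \cup\ [C\cap r^{-1}(A)].
\]
The first term is a difference of $F_\sigma$ sets. The second is in $\bG$ by
Lemma~\ref{lem:sat}, since $C$ meets each orbit at most once by \eqref{key}. So
$\tA\in\bG$, and the game given by $\tA$ and $\pi$ is determined.

Suppose $\I$ has a winning strategy $\sigma$ in $\tA$. To play $A$, he runs $\sigma$
against a player $\II$ who plays $1$ at move $4n+1$ and copies the $n$th move of his
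real opponent at move $4n+3$. His own $n$th move in $A$ is the move $4n+2$ of
$\sigma$. This produces some $x\in R_\II\cap\tA$, and the run of $A$ is $r(x)$. As
$x\in R_\II$, it is not in the first term of $\tA$, so its orbit contains a point
$y\in C\cap r^{-1}(A)$. By \eqref{key}, $y=x$. Thus $r(x)\in A$, and $\I$ wins $A$.

Suppose $\II$ has a winning strategy $\tau$ in $\tA$. To play $A$, she runs $\tau$
against a player $\I$ who plays $0$ at move $4n$ and copies the $n$th move of her real
opponent at move $4n+2$. Her own $n$th move in $A$ is the move $4n+3$ of $\tau$. This
produces some $x\in R_\I\sm\tA$, and the run of $A$ is $r(x)$. As $x$ is not in the
first term of $\tA$, we have $x\in[R_\II]$, so $x\in C$ by \eqref{key}. As $x$ is not
in the second term, $r(x)\notin A$, and $\II$ wins $A$.

Thus every $\bG$ subset of $S^\omega$ is determined. \qed

\medskip

As in \cite{CFJ}, the argument treats games on the alphabet $S$ of the shift. It is
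standard that the alphabet makes no difference, and we recall why.

\begin{lemma}\label{lem:alph}
For reasonable $\bG$, all $\bG$ games on $2$ are determined if and only if all $\bG$
games on $\omega$ are determined.
\end{lemma}

\begin{proof}
A game on $2$ can be played on $\omega$ by reading every nonzero move as $1$.
Conversely, given $A\subseteq\ww$ in $\bG$, play on $2$ in phases $k=0,1,\dots$, owned
alternately by $\I$ and $\II$. The owner of phase $k$ plays $1$ some number $m_k$ of
times and then ends the phase with a $0$; the other player's moves in that phase are
ignored. Let $L$ be the $F_\sigma$ set of runs in which a phase of $\II$ never ends,
and $W$ the $G_\delta$ set of runs in which all phases end. The map $h$ sending a run
to $(m_k)_k$ is continuous on $W$, and is $\bD^0_3$-measurable when extended by a
constant. So the game $L\cup(W\cap h^{-1}(A))$ is in $\bG$. A winning strategy in it
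must end each of its own phases. Running it against an opponent who spells out the
real opponent's moves, and plays $0$ at ignored turns, therefore wins $A$ for the same
player.
\end{proof}

\section{$(\bG,E)$-determinacy and Subshifts}\label{sec:ged}

For general Polish spaces, \cite{CFJ} replaces enumerations by continuous surjections.

\begin{definition}\label{def:ged}
Let $E$ be an equivalence relation on a Polish space $X$. Then
\emph{$(\bG,E)$-determinacy} is the statement that $\pi^{-1}(B)$ is determined whenever
$\pi\colon\ww\to X$ is a continuous surjection and $B\subseteq X$ is an $E$-invariant
$\bG$ set.
\end{definition}

By \cite[Theorem 15]{CFJ}, this implies $\bG$-determinacy when $\bG$ is reasonable and
$E$ is the shift relation on an uncountable subshift of $2^\Z$ of finite type. The
proof there analyzes the de Bruijn graph of the subshift. It is also observed in
\cite[\S5]{CFJ} that the implication becomes easy if $\pi$ need not be onto. We show
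that surjectivity can be restored by offering $\I$ an opening move that he cannot
afford to make.

\begin{theorem}\label{thm:action}
Let $E$ be the orbit equivalence relation of a continuous action of a countable group
$G$ on an uncountable Polish space $X$, and let $\bG$ be reasonable. Then
$(\bG,E)$-determinacy implies $\bG$-determinacy.
\end{theorem}

We use three classical facts from \cite{Kechris}. An uncountable Polish space contains
a copy of $2^\omega$. A nonempty Polish space is a continuous image of $\ww$. Lastly,
by Mycielski's theorem \cite[19.1]{Kechris}, if $K$ is a nonempty perfect Polish space
and $M\subseteq K^2$ is meager, then $K$ contains a copy $C$ of $2^\omega$ such that
$(x,y)\notin M$ for all distinct $x,y\in C$.

\begin{proof}
Let $K\subseteq X$ be a copy of $2^\omega$. The graph of each $g\in G$ meets $K^2$ in a
closed nowhere dense set, so $E\cap K^2$ is meager in $K^2$. Hence there is a continuous
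injection $e\colon 2^\omega\to X$ whose range meets each orbit at most once. Fix also a
continuous surjection $\rho\colon\ww\to X$. Writing $\bar z(n)=\min(z(n),1)$, define a
continuous surjection $\pi\colon\ww\to X$ by
\[
\pi(z)=
\begin{cases}
e(\bar z(2),\bar z(3),\bar z(4),\dots) & \text{if } z(0)=0,\\
\rho(z(1),z(3),z(5),\dots) & \text{if } z(0)\neq 0.
\end{cases}
\]

By Lemma~\ref{lem:alph} it suffices to consider a $\bG$ set $A\subseteq 2^\omega$, and we
may assume $A\neq 2^\omega$. The invariant set $\tA=[e(A)]$ is in $\bG$ by
Lemma~\ref{lem:sat} with $r=e^{-1}$, so $\pi^{-1}(\tA)$ is determined. We have
$e(u)\in\tA$ if and only if $u\in A$; in particular $\tA\neq X$. If $\I$ opens with a
nonzero move, then $\II$ defeats him by playing a sequence $w$ with $\rho(w)\notin\tA$.
So whichever player wins $\pi^{-1}(\tA)$ also wins it from some position $(0,m)$. From
such a position the game is $A$, with nonzero moves read as $1$. Hence $A$ is determined.
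\end{proof}

In particular, the implication holds for every uncountable closed subshift of $2^\Z$,
of finite type or not. This answers the closed case of \cite[Question 22]{CFJ}, since on
a countable subshift every set is $F_\sigma$ and the hypothesis holds outright.

\section{Conclusion}

Theorem~\ref{main} is not a special case of Theorem~\ref{thm:action}, because
Definition~\ref{def:shift} allows only coding maps that come from enumerations. Both
proofs, like those of \cite{CFJ}, do use the freedom to choose the coding map. They
therefore say nothing about Turing determinacy, where the coding is fixed. For shift
actions, the corresponding problem is the following.

\begin{question}
Let $\pi$ be an arbitrary enumeration of $G$ and let $\bG$ be reasonable. If every
$E_G$-invariant $\bG$ set gives a determined game under this one enumeration, must
$\bG$-determinacy hold?
\end{question}

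\end{document}
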